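# Money pumps with short cycles: sharp bounds, and duality without moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanier, Polisson and Quah (2024) prove that the total money pump of a dataset equals both the consumer's least wasted quasilinear utility and his least additive cost inefficiency. Their arbitrageur may need a trading cycle as long as the dataset, and their long run theorem assumes finite variance. We strengthen the result in both respects. On every dataset, disjoint cycles of length at most $k$ extract all of the waste except at most $2V/k$ per observation, where $V$ measures the dispersion of prices and quantities. The constant $2$ is best possible for every $k$. With one good the optimal rate is $k^{-2}$, and with two goods it is $1/(k\log^2k)$. The long run identity, and the consistency of the sample money pump, hold with no moment assumption.

## 1. Introduction

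A money pump converts an inconsistency in a consumer's choices into a sum of money. The inconsistency may be spread over many observations, and an arbitrageur who compares only a few at a time may miss it. This paper determines how much she can miss.

Consider four observations on two goods.

| $t$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| prices $p^t$ | $(1,2)$ | $(1,1)$ | $(2,1)$ | $(2,2)$ |
| bundle $x^t$ | $(1,1)$ | $(2,1)$ | $(2,2)$ | $(1,2)$ |

Swapping the bundles of periods $s$ and $t$ earns $(p^s-p^t)\cdot(x^s-x^t)$, which is zero for all six pairs. Now let the arbitrageur sell each period's bundle and buy the next period's, returning to $x^1$ at the end. She earns $-1-1+2+2=2$. The consumer obeys the law of demand, but a longer cycle pumps him.

In general the arbitrageur chooses a permutation of the $T$ observations, and her greatest profit is the total money pump, TMP. The main theorem of Lanier, Polisson and Quah (2024), henceforth LPQ, is
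$$\mathrm{TMP}=A=Q. \tag{1}$$
Here $Q$ is the least quasilinear utility that the consumer can be said to waste, and $A$ is the least amount that he can be said to overspend on an additive utility target. The harder half of (1) says that all of the waste can be collected, using cycles of unrestricted length.

### 1.1 Short cycles and measures of bounded rationality

Let $\mathrm{TMP}^k$ be the greatest profit from a permutation whose cycles have length at most $k$. Let $V$ be the sum, over goods, of the standard deviation of price times the standard deviation of quantity. Our first result is that every dataset satisfies
$$\mathrm{TMP}^k\ \le\ A=Q\ \le\ \mathrm{TMP}^k+\frac2k\,TV. \tag{2}$$
Letting $k\to\infty$ returns (1). For each $k$ there is a dataset on which the right inequality is an equality. The example above is one for $k=2$.

An error of order $1/k$ can be obtained by cutting long cycles into blocks. The points of interest are the exact constant and the fact that this order is wrong when there are few goods. The worst error per observation is of order $V/k^2$ for one good and $V/(k\log^2k)$ for two. From three goods on it is of order $V/k$.

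### 1.2 The long run without moments

LPQ extend (1) to a joint distribution of prices and bundles with finite variance. That assumption excludes simple demand systems. If $U(x)=2\sqrt x$ and the price is uniform on $(0,1)$, a rational consumer spends $1/p$, which has infinite mean. Their formula for the long run money pump then reads $\infty-\infty$.

We compute gains period by period before averaging. The long run identity then holds for every distribution, and a concave utility function attains both infima. The sample money pump converges to the common value for every stationary ergodic process. A version of (2) also holds for every distribution.

### 1.3 Related Literature

**Money pumps.** The closest work is LPQ, who take $Q$ from Allen and Rehbeck. Echenique, Lee and Shum (2011) average money pumps over violations of GARP, and in their application they use short cycles only. Smeulders et al. (2013) show that the full average is hard to compute, and Kader (2026) estimates it by sampling. Those indices differ from TMP, and those papers do not give a bound like (2).

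**Optimal transport.** The condition $\mathrm{TMP}^k=0$ is known as $k$-cyclic monotonicity; see Galichon and Ghoussoub (2014) and Jiang et al. (2026). Asplund (1970) showed that rotation of the plane by $\pi/k$ has this property without being cyclically monotone. His example leaves a gap of order $k^{-2}$. Our upper bounds concern all datasets, whether or not $\mathrm{TMP}^k=0$.

For the long run we use the coupling of McCann (1995) and the potential of Rockafellar (1966). Non-integrable potentials are handled by truncation, as in Beiglböck and Schachermayer (2011). Their attainment theorem assumes a transport plan of finite cost, and ours does not.

**Geometry.** Cutting an orbit where it nearly returns to itself is a familiar device in ergodic optimization (Bressaud and Quas, 2007). We apply it in the coordinates $x-p$ of Minty (1962). The resulting question is how tightly one can pack points satisfying $|y_s-y_t|^2\ge|s-t|$. Such inequalities for curves go back to Whitney (1935), Besicovitch and Schoenberg (1961), and Assouad (1983). Our examples are lattice versions of the curve of Osgood (1903).

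**Outline of the paper.** Section 2 treats finite datasets and Section 3 treats distributions. Section 4 concludes. All proofs are in the appendix.

## 2. The Money Pump with Short Cycles

### 2.1 Definitions

Bundles lie in a Borel set $X\subseteq\mathbb R^L$. An observation is a pair $z=(p,x)\in Z=\mathbb R^L_{++}\times X$, and a dataset is a list $(p^t,x^t)_{t\le T}$. A permutation $\sigma$ earns
$$\mathrm{MP}_\sigma=\sum_t p^t\cdot(x^t-x^{\sigma(t)}).$$
TMP is the maximum of $\mathrm{MP}_\sigma$ over all permutations. $\mathrm{TMP}^k$ is its maximum over permutations whose cycles have length at most $k$. The *profit* of a list $z^1,\dots,z^n$ is $\sum_i p^i\cdot(x^i-x^{i+1})$, where $x^{n+1}=x^1$.

A utility function is a map $U:X\to[-\infty,\infty)$. Following LPQ, it is *standard* if it extends to a concave, upper semicontinuous, weakly increasing function on the convex hull of $X$. Its *waste* at $(p,x)$ is
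$$W_U(p,x)=\Phi_U(p)-U(x)+p\cdot x\ \ge 0,\qquad \Phi_U(p)=\sup_{y\in X}\{U(y)-p\cdot y\}.$$
Taking infima over the $U$ that are finite at every $x^t$, set
$$Q=\inf_U\sum_t W_U(p^t,x^t),\qquad A=\inf_U\ \sup\Big\{\sum_t p^t\cdot(x^t-y^t):\ y^t\in X,\ \sum_tU(y^t)\ge\sum_tU(x^t)\Big\}.$$
Theorem 2.2 of LPQ states that (1) holds for every dataset. We use this without further comment.

The *dispersion* of the dataset is
$$V=\sum_{\ell=1}^L \mathrm{sd}(p_\ell)\,\mathrm{sd}(x_\ell),$$
where standard deviations are taken under the empirical distribution. It is measured in money and does not depend on the units of the goods.

### 2.2 $\mathrm{TMP}^k$ as a measure of rationality

**Theorem 2.1.** *For every dataset and every $k\ge2$,*
$$\mathrm{TMP}^k\le A=Q\le \mathrm{TMP}^k+\frac2k\,TV.$$
*If $L\ge k$, there is a dataset in $\mathbb R^L_{++}\times\mathbb R^L_+$ with $\mathrm{TMP}^k=0$ and $Q=2TV/k>0$.*

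Thus cycles of length $\lceil2/\varepsilon\rceil$ come within $\varepsilon V$ per observation of the consumer's waste, however many goods and observations there are.

For the proof, draw a long cycle as a polygon and cut it along random parallel chords. The chords can be spaced so that each strip contains at most $k$ vertices. On average, the new strategy makes the old purchase with probability $1-2/k$, and otherwise buys a uniformly random bundle from the cycle. No loss comes from rounding, even when $k$ does not divide the length of the cycle.

### 2.3 The number of goods

Let $\Delta_L(k)$ be the supremum of $(Q-\mathrm{TMP}^k)/(TV)$ over all datasets with $L$ goods and $V>0$. Theorem 2.1 gives $\Delta_L(k)=2/k$ for $L\ge k$. For the remaining cases, define
$$r_1(k)=\frac1{k^2},\qquad r_2(k)=\frac1{k\log^2k},\qquad r_L(k)=\frac1k\quad(L\ge3).$$

**Theorem 2.2.** *There are absolute constants $c,C>0$ such that, for all $L\ge1$ and $k\ge2$,*
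$$c\,r_L(k)\le\Delta_L(k)\le C\,r_L(k).$$
*For $L\ge2$, the lower bound is achieved by datasets with $\mathrm{TMP}^k=0$.*

The improvement for few goods comes from choosing where to cut. Splitting a cycle at two observations is cheap when two associated points of $\mathbb R^L$ are close. In low dimension there is too little room for all such points to be far apart. The main step is a sharp form of this statement in the plane: points $y_0,\dots,y_n$ with $|y_i-y_j|^2\ge|i-j|$ must have diameter at least a constant times $\sqrt n\log n$.

## 3. The Long Run Money Pump

### 3.1 The data

The data are now an arbitrary Borel probability measure $\pi_0$ on $Z$, with price marginal $\mu_0$ and bundle marginal $\nu_0$.

A *deviation* is a random triple $(p,x,y)$ such that $(p,x)\sim\pi_0$, $y\in X$, and $p\cdot(x-y)$ is integrable. Its *saving* is $\mathbf E[p\cdot(x-y)]$. Let $\mathrm{TMP}_0$ be the supremum of the saving over deviations with $y\sim\nu_0$.

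A utility function is *admissible* if it is Borel and finite $\nu_0$-almost everywhere. For such $U$, let $\bar Q(U)=\mathbf E_{\pi_0}[W_U]$. Let $\bar A(U)$ be the supremum of the saving over deviations for which $U(y)-U(x)$ is integrable with nonnegative mean. Taking infima over admissible functions, set
$$Q_0=\inf_U\bar Q(U),\qquad A_0=\inf_U\bar A(U).$$

A *$k$-plan* consists of finite measures $\gamma_n$ on $Z^n$, for $1\le n\le k$, with bounded supports, such that the sum of all their coordinate marginals is at most $\pi_0$. The measure $\gamma_n$ records how often each cycle of length $n$ is traded. The profit of the plan is the sum over $n$ of the $\gamma_n$-integrals of the profit of a list. Let $\mathrm{TMP}^k_0$ be its supremum over $k$-plans.

### 3.2 $\mathrm{TMP}_0$ as a measure of rationality

**Theorem 3.1.** *For every $\pi_0$,*
$$\lim_{k\to\infty}\mathrm{TMP}_0^k=\mathrm{TMP}_0=A_0=Q_0\in[0,\infty].$$
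*Moreover:*

1. *Some standard utility function attains the infima defining $A_0$ and $Q_0$.*
2. *Suppose $U$ is admissible and $W_U=0$ almost surely under some coupling of $\mu_0$ and $\nu_0$. Then $U$ attains both infima.*
3. *If $Q_0<\infty$, every $U$ that attains $Q_0$ has the property in item 2.*

Under finite variance our $\mathrm{TMP}_0$ is that of LPQ. By their Theorem 3.2 and the theorem above, our $A_0$ and $Q_0$ then agree with theirs too.

Item 2 also applies to their model of price misperception. Suppose the consumer maximizes a quasilinear utility at perceived prices that have the same distribution as true prices. Then his true utility function attains $Q_0$, and no integrability is required.

### 3.3 Asymptotics

Write $\mathrm{TMP}_T$ and $\mathrm{TMP}^k_T$ for the indices of the first $T$ observations of a process.

**Theorem 3.2.** *Let $(p^t,x^t)_{t\ge1}$ be stationary and ergodic with marginal distribution $\pi_0$, and let $k_T\to\infty$. Almost surely,*
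$$\lim_T\frac{\mathrm{TMP}_T^{k_T}}{T}=\lim_T\frac{\mathrm{TMP}_T}{T}=Q_0.$$

This removes finite variance from the consistency statement for TMP in Theorem 3.3 of LPQ. It also allows the cycle length to grow arbitrarily slowly.

### 3.4 Short cycles in the long run

Let $S_0$ be the long run money pump of the data $\mu_0\otimes\nu_0$, that is, of a consumer who buys the same distribution of bundles while ignoring prices. Under finite variance this is the surplus $S_0$ in Section 4 of LPQ. In that case, let $V_0$ denote the dispersion of $\pi_0$.

**Theorem 3.3.** *For every $\pi_0$ and every $k\ge2$,*
$$Q_0\le \mathrm{TMP}^k_0+\frac2k\,S_0 .$$
*If $\pi_0$ has finite variance, then $S_0\le V_0$ and $Q_0-\mathrm{TMP}^k_0\le\Delta_L(k)V_0$. The constant $2/k$ is attained when $L\ge k$, and the rate $r_L(k)$ is best possible for every $L$.*

## 4. Conclusion

The equality of the money pump and wasted utility holds without moment conditions, and it survives a limit on cycle length up to an error that we have bounded sharply. Two questions are left open. We know $\Delta_L(k)$ exactly when $L\ge k$, but otherwise only up to absolute constants. We also do not know whether $V$ in Theorem 2.1 can be replaced by the sample version of $S_0$.

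## References

Allen, R., and J. Rehbeck. Satisficing, aggregation, and quasilinear utility. Working paper.

Asplund, E. (1970). A monotone convergence theorem for sequences of nonlinear mappings. *Proc. Sympos. Pure Math.* 18.

Assouad, P. (1983). Plongements lipschitziens dans $\mathbb R^n$. *Bull. Soc. Math. France* 111.

Beiglböck, M., and W. Schachermayer (2011). Duality for Borel measurable cost functions. *Trans. Amer. Math. Soc.* 363.

Besicovitch, A. S., and I. J. Schoenberg (1961). On Jordan arcs and Lipschitz classes of functions defined on them. *Acta Math.* 106.

Bressaud, X., and A. Quas (2007). Rate of approximation of minimizing measures. *Nonlinearity* 20.

Echenique, F., S. Lee, and M. Shum (2011). The money pump as a measure of revealed preference violations. *J. Political Economy* 119.

Galichon, A., and N. Ghoussoub (2014). Variational representations for $N$-cyclically monotone vector fields. *Pacific J. Math.* 269.

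Jiang, X., Z. Liu, L. Qiu, and S. Yu (2026). SWAP: A scalable, warm-startable, anytime permutation solver for optimal transport. arXiv:2609.28035.

Kader, G. (2026). Tractable estimation of the money pump index. arXiv:2609.16086.

Lanier, J., M. Polisson, and J. K.-H. Quah (2024). Revealed preference with optimal transport: money pumps, bounded rationality, and preference recovery. arXiv:2404.04843.

McCann, R. J. (1995). Existence and uniqueness of monotone measure-preserving maps. *Duke Math. J.* 80.

Minty, G. J. (1962). Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* 29.

Osgood, W. F. (1903). A Jordan curve of positive area. *Trans. Amer. Math. Soc.* 4.

Rockafellar, R. T. (1966). Characterization of the subdifferentials of convex functions. *Pacific J. Math.* 17.

Smeulders, B., L. Cherchye, F. Spieksma, and B. De Rock (2013). The money pump as a measure of revealed preference violations: A comment. *J. Political Economy* 121.

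Whitney, H. (1935). A function not constant on a connected set of critical points. *Duke Math. J.* 1.

# Appendix

## A. Proofs

Unless stated otherwise, $c$ and $C$ denote positive absolute constants that may change from line to line.

### A.1 Section 2 Proofs

#### Theorem 2.1

**Lemma 1.** *Let $\sigma$ be a single cycle on $N$ elements and let $k\ge2$. There is a random permutation $\tau$, all of whose cycles have length at most $k$, such that for all $s,t$,*
$$P(\tau(t)=s)=\Big(1-\frac2k\Big)\mathbf 1[s=\sigma(t)]+\frac2{kN}.$$

*Proof.* Identify the elements with $\mathbb Z_N$, so that $\sigma(t)=t+1$. Draw $u\in\mathbb Z_N$ and $b\in\{1,\dots,k\}$ independently and uniformly. For $1\le n\le N-1$, put
$$s_n=u-\lceil n/2\rceil,\qquad t_n=u+\lfloor n/2\rfloor,\qquad I_n=\{s_n+1,\dots,t_n\}.$$
The arcs $I_n$ are nested, and $I_n$ has $n$ elements.

Call $n$ *selected* if $n\equiv b \pmod k$. For each selected $n$, exchange the successors of $s_n$ and $t_n$:
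$$\tau(s_n)=t_n+1,\qquad \tau(t_n)=s_n+1.$$
Elsewhere let $\tau=\sigma$. Since $k\ge2$, each selected arc extends the previous one at both ends. The selected elements $s_n,t_n$ are therefore distinct, $\tau$ is a permutation, and every selected arc is invariant under $\tau$. The selected arcs divide $\mathbb Z_N$ into invariant sets of size at most $k$, which bounds the cycle lengths.

Each $n$ is selected with probability $1/k$. It then produces one element with $\tau(t)=t+1+n$ and one with $\tau(t)=t+1-n$. So for each nonzero residue $d$, the expected number of $t$ with $\tau(t)=t+1+d$ is $2/k$. The distribution of $\tau$ is invariant under rotation, so $P(\tau(t)=t+1+d)=2/(kN)$ for every $t$. The remaining probability belongs to $d=0$. ∎

Let $d(s,t)$ be the cyclic distance on $\mathbb Z_N$. A *spread loop* is a family $(y_t)_{t\in\mathbb Z_N}$ in $\mathbb R^L$ such that $|y_s-y_t|^2\ge d(s,t)$ for all $s,t$. Its dataset is
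$$x^t=a+y_t,\qquad p^t=a-y_{t+1},$$
where the vector $a$ is large enough to make all entries positive. The dispersion of this dataset is $V=N^{-1}\sum_t|y_t-\bar y|^2$, where $\bar y$ is the mean of the $y_t$.

**Lemma 2.** *Let $N\ge2k$. The dataset of a spread loop satisfies $\mathrm{TMP}-\mathrm{TMP}^k\ge N/2$, and its empirical distribution satisfies $\mathrm{TMP}_0-\mathrm{TMP}^k_0\ge1/2$. If all steps $y_{t+1}-y_t$ have length one, then $\mathrm{TMP}^k=\mathrm{TMP}_0^k=0$.*

*Proof.* Put $\varepsilon_t=\frac12|y_{t+1}-y_t|^2\ge\frac12$. Expanding squares, the list of observations $t_1,\dots,t_n$ has profit
$$\sum_i\varepsilon_{t_i}-\frac12\sum_i|y_{t_i+1}-y_{t_{i+1}}|^2 .$$
For the full cycle $t\mapsto t+1$ the second sum vanishes, so that cycle earns $\sum_t\varepsilon_t$.

Now let $n\le k$. The residues $t_i+1-t_{i+1}$ add up to $n$. By the triangle inequality for $d$, the second sum is at least $d(n,0)=n$. The list therefore earns at most $\sum_i(\varepsilon_{t_i}-\frac12)$. Summing over the cycles of a permutation, or integrating over a $k$-plan, gives the claims. ∎

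*Proof of Theorem 2.1.* The left inequality follows from (1). For the right one, take $\sigma$ attaining TMP and apply Lemma 1 to each of its cycles $G$. Let $\bar x_G$ be the mean bundle on $G$ and let $\bar p$ be the overall mean price. Then
$$\mathrm{MP}_\sigma-\mathbf E[\mathrm{MP}_\tau]=\frac2k\sum_G\sum_{t\in G}p^t\cdot(\bar x_G-x^{\sigma(t)})=\frac2k\sum_G\sum_{t\in G}(p^t-\bar p)\cdot(\bar x_G-x^{\sigma(t)}).$$
Apply the Cauchy–Schwarz inequality to each good separately. The sum of squares about the cycle means is at most the sum of squares about the overall mean, so the right side is at most $2TV/k$. Since $\mathrm{MP}_\tau\le\mathrm{TMP}^k$, the inequality follows.

For sharpness, let $e_1,e_2,\dots$ be the coordinate vectors and take $N=2k$. For $0\le t\le k$, set
$$y_t=e_1+\dots+e_t,\qquad y_{k+t}=e_{t+1}+\dots+e_k.$$
Then $|y_s-y_t|^2=d(s,t)$ and $V=k/4$. Lemma 2 gives $\mathrm{TMP}^k=0$ and $Q\ge k=2TV/k$. ∎

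#### Theorem 2.2

**Lemma 3.** *Let $L\in\{1,2\}$ and $n\ge1$, and let $w_0,\dots,w_n$ lie in a ball of radius $R$ in $\mathbb R^L$. There are $i<j$ with*
$$|w_i-w_j|^2\le\lambda_L(n)R^2\,(j-i),$$
*where $\lambda_1(n)=4/n^2$ and $\lambda_2(n)=C/(n\log^2(n+1))$.*

*Proof.* On the line, two of the points are within $2R/n$ of each other, which suffices.

In the plane we may assume that the points are distinct, and rescale so that $\min_{i<j}|w_i-w_j|^2/(j-i)=1$. We must show that $R\ge c\sqrt n\log(n+1)$. Comparing $w_0$ with $w_n$ gives $R\ge\sqrt n/2$, so we may assume $n\ge3$.

**Step 1: Extending the index to the plane.** Define
$$h(y)=\min_i|y-w_i|,\qquad f(y)=\min_i\{i+2|y-w_i|^2\}.$$
Then $f(w_i)=i$. Fix $y$. Suppose $i$ attains $f(y)$ and $j$ attains $h=h(y)$, and write $b=|y-w_i|$. We have
$$2b^2\le2h^2+(j-i)\le2h^2+(b+h)^2,$$
so $b\le3h$. Along any line, $f$ is thus continuous and piecewise quadratic, with slope at most $4b\le12h$ in absolute value. Also, $h$ is 1-Lipschitz. For every segment $[y,y']$ it follows that
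$$|f(y')-f(y)|\le12\int_{[y,y']}h,\qquad |h(y')^2-h(y)^2|\le2\int_{[y,y']}h. \tag{3}$$

Let $m$ be the largest integer with $3\cdot4^m\le n$. For $0\le j\le m$, a *$j$-interval* is an interval $[a,a+3\cdot4^j)\subseteq[0,n]$. Put
$$E_j(I)=\{y:\ h(y)\le2^j,\ f(y)\in I\},\qquad \alpha_j=\inf_I\,2^{-j}\sqrt{\mathrm{area}\,E_j(I)},$$
where the infimum is over $j$-intervals. These sets are $\sigma$-compact, so their projections are measurable.

A $0$-interval $I$ has an integer $i$ in its middle third. By (3), $E_0(I)$ contains the disc of radius $1/3$ about $w_i$. Hence $\alpha_0\ge1/2$.

**Step 2: One scale.** Let $j<m$ and let $J$ be a $(j+1)$-interval. We claim that
$$\int_{E_{j+1}(J)}h\ \ge\ \tfrac13\,8^j\alpha_j. \tag{4}$$
Let $I$ be the $j$-interval concentric with $J$. The set $E_j(I)$ lies in the product of its two coordinate projections. One of them, say the projection on the horizontal axis, therefore has measure at least $2^j\alpha_j$.

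Take a vertical line that meets $E_j(I)$ at a point $y$. Move upward to the first point $y'$ at which either $h(y')=2^{j+1}$ or $|f(y')-f(y)|=4^{j+1}$. The interval $J$ extends $4.5\cdot4^j$ beyond $I$ on each side, so $[y,y']\subseteq E_{j+1}(J)$. In either case, (3) gives $\int_{[y,y']}h\ge4^j/3$. Fubini's theorem now gives (4).

**Step 3: Adding the scales.** Let $K$ be an $i$-interval, where $1\le i\le m$. For each $j<i$, it is the disjoint union of $4^{i-j-1}$ many $(j+1)$-intervals. By (4),
$$\int_{E_{j+1}(K)}2^{-j}h\ \ge\ \frac{4^i}{12}\,\alpha_j .$$
Sum this over $j<i$. All the domains of integration lie in $E_i(K)$. At any point $y$, the terms $2^{-j}h(y)$ with $h(y)\le2^{j+1}$ add up to at most $4$. It follows that
$$\alpha_i^2\ge\frac1{48}\sum_{j<i}\alpha_j .$$
If $\alpha_j\ge(j+1)/200$ for all $j<i$, the right side is at least $i(i+1)/19200\ge(i+1)^2/200^2$. By induction, $\alpha_m\ge(m+1)/200$.

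Finally, each set $E_m(K)$ lies in a disc of radius $R+2^m\le3R$. Thus
$$3\sqrt\pi\,R\ge\frac{2^m(m+1)}{200}.$$
Since $4^m>n/12$, the lemma follows. ∎

**Lemma 4.** *For every $k\ge2$ there are spread loops with unit steps and $N\ge2k$, one in $\mathbb Z^2$ with squared diameter at most $Ck\log^2k$, and one in $\mathbb Z^3$ with squared diameter at most $Ck$.*

*Proof.* Let $L\in\{2,3\}$. Call a lattice path with unit steps *spread* if any two vertices that are $m$ steps apart have squared distance at least $m$. We use the following fact.

$(*)$ Suppose a spread path has an endpoint $a$ and lies in the half-space $\{y:(y-a)\cdot e\le0\}$, where $e=\pm e_\ell$. Then it stays spread when it is prolonged from $a$ in the direction $e$.

Indeed, $|a+me-y|^2\ge m^2+|a-y|^2\ge m+|a-y|^2$ for every old vertex $y$ and integer $m\ge0$.

**Step 1: Open paths.** Let $g_j=\lceil4\cdot3^{j/2}\rceil\le5\cdot3^{j/2}$. We construct spread paths $P_j$, each running from $0$ to the opposite corner of a box that contains it. The path $P_0$ is a single point.

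Suppose $P_{j-1}$ runs from $0$ to $s$, and choose the axis $\ell\equiv j\pmod L$. The path $P_j$ consists of the following five pieces, in order:

- $P_{j-1}$;
- a segment of $g_j$ steps in the direction $e_\ell$;
- the mirror image of $P_{j-1}$ in the hyperplane $y_\ell=s_\ell+g_j/2$, run backward;
- another segment of $g_j$ steps in the direction $e_\ell$;
- a translate of $P_{j-1}$.

It ends at $s+(2s_\ell+2g_j)e_\ell$, the far corner of the enlarged box. Its length satisfies $N_j=3N_{j-1}+2g_j$. For $j\ge1$ this gives
$$3^j\le N_j\le10\cdot3^j\sum_{i\ge1}3^{-i/2}\le14\cdot3^j\le g_j^2.$$

By $(*)$, each copy of $P_{j-1}$, together with the segments attached to it, forms a spread stretch. Two vertices that do not lie on a common stretch differ by at least $g_j$ in coordinate $\ell$. Since $g_j^2\ge N_j$, the path $P_j$ is spread.

Each side of the box is tripled once in every $L$ stages. The sides of the box of $P_n$ are therefore at most
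$$10\sum_{j=1}^n3^{j/2+(n-j)/L}.$$
This equals $10n3^{n/2}$ when $L=2$, and is at most $C3^{n/2}$ when $L=3$.

**Step 2: Closing the path.** Take the least $n$ with $3^n\ge k$. Let $P_n$ run from $0$ to $s$, and put $g=g_{n+2}$. Reflect $P_n$ in the hyperplane $y_1=s_1+g/2$, in the hyperplane $y_2=-g/2$, and in both. Join each copy of $s$ to its mirror image in the first hyperplane by a straight segment. Join each copy of $0$ to its mirror image in the second.

The result is a loop of length $N=4N_n+4g$, and $2k\le N\le116\cdot3^n\le g^2$. By $(*)$, each copy with its two segments is a spread stretch. Two vertices that do not lie on a common stretch differ by at least $g$ in the first or second coordinate. So the loop is spread. The bounds on its diameter follow from Step 1 and $3^n\le3k$. ∎

*Proof of Theorem 2.2.*

**Lower bounds.** By Lemma 2, a spread loop with $N\ge2k$ gives $\Delta_L(k)\ge1/(2V)$. For $L=1$, take $y_t=t$ for $0\le t<2k$, which has $V\le k^2/3$. For $L\ge2$, use Lemma 4, holding any further goods constant, and note that $V$ is at most the squared diameter. These loops have unit steps, so $\mathrm{TMP}^k=0$.

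**Upper bounds.** For $L\ge3$, use Theorem 2.1. Let $L\le2$.

Neither $V$ nor any $\mathrm{MP}_\sigma$ changes if we translate prices or bundles, or change the unit of a good. A good with constant price or constant quantity contributes to neither, so we may set both of its coordinates to zero. We may thus assume that prices and bundles have mean zero, and that $\mathrm{sd}(p_\ell)=\mathrm{sd}(x_\ell)$ for each $\ell$. Put $m_t=|p^t|^2+|x^t|^2$, so that $\sum_tm_t=2TV$.

Fix a cycle $G$ of an optimal permutation. For $1\le n\le|G|$, let $\rho_n$ be the $\lceil n/4\rceil$-th largest of the numbers $m_t$ with $t\in G$. Then $\rho_n$ is nonincreasing, and
$$\sum_n\rho_n\le4\sum_{t\in G}m_t.$$
We repeatedly split short cycles off $G$. Write $\lambda=\lambda_L(\lceil k/2\rceil)$.

Suppose the remaining cycle has $n>k$ elements and successor map $\sigma$. Call $t$ *good* if $m_t\le\rho_n$ and $m_{\sigma(t)}\le\rho_n$. Fewer than $n/4$ elements have $m_t>\rho_n$, so more than $n/2$ are good. By averaging, some $k+1$ consecutive elements include at least $\lceil k/2\rceil+1$ good ones.

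For good $t$, the point $w_t=x^{\sigma(t)}-p^t$ has norm at most $2\sqrt{\rho_n}$. Apply Lemma 3 to these points in the order in which they occur. It gives elements $s$ and $t=\sigma^b(s)$, with $1\le b\le k$, such that
$$|w_s-w_t|^2\le4\lambda\rho_nb.$$
Exchange the successors of $s$ and $t$. This splits off a cycle of length $b$ and leaves one of length $n-b$. The profit falls by
$$(p^t-p^s)\cdot(x^{\sigma(s)}-x^{\sigma(t)})\le\tfrac14|w_s-w_t|^2\le\lambda b\rho_n\le\lambda(\rho_{n-b+1}+\dots+\rho_n).$$

Continue until at most $k$ elements remain. No index $n$ is charged twice, so the total loss on $G$ is at most $4\lambda\sum_{t\in G}m_t$. Summing over cycles gives
$$\mathrm{TMP}-\mathrm{TMP}^k\le8\lambda TV\le C\,r_L(k)\,TV. \qquad ∎$$

### A.2 Section 3 Proofs

We first record a standard truncation lemma.

**Lemma 5.** *Let $\xi$ and $\eta$ be real random variables with the same distribution. If $\xi-\eta$ is bounded above by an integrable variable, then it is integrable and has mean zero.*

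*Proof.* Let $\xi_M$ and $\eta_M$ be the truncations to $[-M,M]$. They have equal means, so $\mathbf E(\xi_M-\eta_M)^+=\mathbf E(\xi_M-\eta_M)^-$. As $M\to\infty$, the two sides increase to $\mathbf E(\xi-\eta)^+$ and $\mathbf E(\xi-\eta)^-$. The first of these is finite. ∎

**Lemma 6.** *Let $z^1,\dots,z^T$ each have distribution $\pi_0$, with arbitrary dependence. Then $\mathbf E[\mathrm{TMP}^k_T]\le T\cdot\mathrm{TMP}_0^k$.*

*Proof.* Discard the observations of norm greater than $R$. On the rest, choose an optimal permutation with cycles of length at most $k$, breaking ties by a fixed order. Let $\gamma_n$ be $1/T$ times the expected counting measure of its $n$-cycles, each listed from its least index.

Each observation is used at most once, so this is a $k$-plan. Its profit is $1/T$ times the expected $\mathrm{TMP}^k$ of the retained observations. Let $R\to\infty$ and use monotone convergence. ∎

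#### Theorem 3.1

*Proof of Theorem 3.1.* The numbers $\mathrm{TMP}_0^k$ are nondecreasing in $k$. Call their limit $\mathrm{TMP}_0^\infty$.

**Step 1: Every admissible $U$ satisfies**
$$\mathrm{TMP}^\infty_0\le\mathrm{TMP}_0\le\bar Q(U),\qquad \mathrm{TMP}_0^\infty\le\bar A(U)\le\bar Q(U). \tag{5}$$

A $k$-plan defines a deviation: let $y$ be the next bundle in the cycle, and let $y=x$ on the unused part of $\pi_0$. Then $y\sim\nu_0$, and the saving equals the profit of the plan. Thus $\mathrm{TMP}_0^k\le\mathrm{TMP}_0$.

Next, restrict the plan to lists on which $|U(x^i)|\le M$ for all $i$. For the resulting deviation, $U(y)-U(x)$ is bounded and has mean zero. As $M\to\infty$, the saving tends to the original profit by bounded convergence. Thus $\mathrm{TMP}_0^k\le\bar A(U)$.

For the other two inequalities, we may assume $\bar Q(U)<\infty$. Every deviation satisfies
$$U(y)-U(x)\le W_U(p,x)-p\cdot(x-y).$$
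Taking means gives $\bar A(U)\le\bar Q(U)$. If $y\sim\nu_0$, Lemma 5 shows that the left side has mean zero. This gives $\mathrm{TMP}_0\le\bar Q(U)$.

**Step 2: If $U$ is admissible and $W_U=0$ almost surely under a coupling $\pi$ of $\mu_0$ and $\nu_0$, then $\bar Q(U)\le\mathrm{TMP}_0^\infty$.**

The hypothesis implies that $\Phi_U$ is finite $\mu_0$-almost everywhere. Construct a chain $z^t=(p^t,x^t)$ starting from $z^1\sim\pi_0$. Given $p^t$, draw $x^{t+1}$ from the conditional distribution under $\pi$. Given $x^{t+1}$, draw $p^{t+1}$ from the conditional distribution under $\pi_0$. Then $z^t\sim\pi_0$ and $W_U(p^t,x^{t+1})=0$ almost surely.

For any list on which $U$ and $\Phi_U$ are finite, the terms involving these two functions cancel, giving
$$\sum_ip^i\cdot(x^i-x^{i+1})=\sum_iW_U(p^i,x^i)-\sum_iW_U(p^i,x^{i+1}). \tag{6}$$
In particular, the list $z^a,z^{a+1},\dots,z^b$ from the chain earns $\sum_{t=a}^bW_U(z^t)-W_U(p^b,x^a)$.

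Let $K_M$ be the set of $(p,x)$ at which $|p|$, $|x|$, $|\Phi_U(p)|$ and $|U(x)|$ are all at most $M$. Let $a$ and $b$ be the first and last indices $t\le k$ with $z^t\in K_M$. Then $W_U(p^b,x^a)\le2M+M^2$. Hence the dataset $z^1,\dots,z^k$ satisfies
$$\mathrm{TMP}^k\ge\sum_{t\le k}W_U(z^t)\mathbf 1[z^t\in K_M]-(2M+M^2).$$
This also holds when there is no such index. By Lemma 6,
$$\mathrm{TMP}_0^k\ge\mathbf E_{\pi_0}[W_U\mathbf 1_{K_M}]-\frac{2M+M^2}{k}.$$
Let $k\to\infty$ and then $M\to\infty$. Since $\pi_0(K_M)\to1$, the claim follows.

**Step 3: A standard function satisfies the hypothesis of Step 2.**

Theorem 6 of McCann (1995) states that any two Borel probability measures on $\mathbb R^L$ have a coupling with cyclically monotone support. Apply it to the distributions of $-p$ and $x$. We obtain a coupling $\pi^*$ of $\mu_0$ and $\nu_0$, concentrated on a set $\Gamma\subseteq Z$ in which no list has positive profit.

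Fix $(p^0,x^0)\in\Gamma$ and use Rockafellar's formula
$$U^*(x)=\inf\Big\{\sum_{i=0}^{n-1}p^i\cdot(x^{i+1}-x^i)+p^n\cdot(x-x^n):\ n\ge0,\ (p^i,x^i)\in\Gamma\Big\}.$$
As an infimum of increasing affine functions, $U^*$ is standard. Since no list in $\Gamma$ has positive profit, $U^*(x^0)=0$. Appending a point $(p,x)\in\Gamma$ to the list in the formula shows that
$$U^*(y)\le U^*(x)+p\cdot(y-x)\qquad\text{for all }y.$$
Taking $y=x^0$ shows that $U^*(x)$ is finite. So $U^*$ is admissible, and $W_{U^*}=0$ on $\Gamma$.

Steps 1 to 3 give the identity and items 1 and 2.

**Step 4: Item 3.** Suppose $\bar Q(U)=Q_0<\infty$. Take $(p,x,y)$ with $(p,x)\sim\pi_0$ and $(p,y)\sim\pi^*$, and put $F=U-U^*$. Almost surely,
$$F(y)-F(x)=W_U(p,x)-W_{U^*}(p,x)-W_U(p,y).$$
The right side is at most the integrable variable $W_U(p,x)$. By Lemma 5, it has mean zero. Therefore
$$\mathbf E_{\pi^*}[W_U]=\bar Q(U)-\bar Q(U^*)=0. \qquad ∎$$

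#### Theorem 3.2

*Proof of Theorem 3.2.* If $Q_0<\infty$, then (6) gives $\mathrm{TMP}_T\le\sum_{t\le T}W_{U^*}(z^t)$ almost surely. The ergodic theorem then gives $\limsup_T\mathrm{TMP}_T/T\le Q_0$. This bound is trivial if $Q_0=\infty$.

For the lower bound, fix $k$, a $k$-plan $\gamma$, and $\delta\in(0,1)$. Take a bounded Borel subset of $Z$ that carries all the marginals of $\gamma$, and divide it into finitely many Borel cells of diameter at most $\delta$. For each list of cells $B_1,\dots,B_n$ with $n\le k$, form
$$\lfloor(1-\delta)T\,\gamma_n(B_1\times\dots\times B_n)\rfloor$$
cycles, each of which takes its $i$-th observation from $B_i$. In total this requires at most $(1-\delta)T\pi_0(B)$ observations from any cell $B$. By the ergodic theorem, almost surely enough observations are available for all large $T$ to make the cycles disjoint.

Two lists in the same product of cells have profits that differ by at most $C_\gamma\delta$, where $C_\gamma$ does not depend on $\delta$. The plan has total mass at most one. Hence, almost surely,
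$$\liminf_T\frac{\mathrm{TMP}_T^k}{T}\ge(1-\delta)\,\mathrm{profit}(\gamma)-C_\gamma\delta .$$
Using countably many $\delta$, $\gamma$ and $k$, we obtain
$$\liminf_T\frac{\mathrm{TMP}_T^{k_T}}{T}\ge\sup_k\mathrm{TMP}_0^k=Q_0$$
almost surely. Since $\mathrm{TMP}^{k_T}_T\le\mathrm{TMP}_T$, the proof is complete. ∎

#### Theorem 3.3

*Proof of Theorem 3.3.* The data $\mu_0\otimes\nu_0$ have the same marginals as $\pi_0$. By item 2 of Theorem 3.1, $S_0=\mathbf E_{\mu_0\otimes\nu_0}[W_{U^*}]$. We may assume that this is finite.

Take $z^1,\dots,z^{k-1}$ from the chain in Step 2 of that proof, with $\pi=\pi^*$. Draw $z^k\sim\pi_0$ independently. By (6), the list $z^1,\dots,z^k$ earns
$$\sum_{t\le k}W_{U^*}(z^t)-W_{U^*}(p^{k-1},x^k)-W_{U^*}(p^k,x^1).$$
Its expected profit is $kQ_0-2S_0$, and Lemma 6 gives the first inequality.

Now assume finite variance. For the data $\mu_0\otimes\nu_0$, a deviation with $y\sim\nu_0$ saves $-\sum_\ell\mathrm{Cov}(p_\ell,y_\ell)\le V_0$. Thus $S_0\le V_0$.

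Next, draw independent observations from $\pi_0$, and let $V_T$ be the sample dispersion. Then
$$\frac{\mathrm{TMP}_T^k}{T}\ge\frac{\mathrm{TMP}_T}{T}-\Delta_L(k)V_T.$$
By Theorem 3.2 and the law of large numbers, the right side converges almost surely to $Q_0-\Delta_L(k)V_0$. The left side is nonnegative, so Fatou's lemma and Lemma 6 give
$$\mathrm{TMP}_0^k\ge Q_0-\Delta_L(k)V_0.$$

For sharpness, apply the long run part of Lemma 2 to the loops used for Theorems 2.1 and 2.2. The loop of Theorem 2.1 gives
$$Q_0-\mathrm{TMP}_0^k\ge\frac12=\frac2k V_0\ge\frac2kS_0,$$
so equality holds throughout. The loops of Theorem 2.2 give $Q_0-\mathrm{TMP}_0^k\ge c\,r_L(k)V_0$. ∎
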